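\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{problem}[lemma]{Problem}
\newcommand{\dex}{\delta_{\mathrm{ex}}}
\newcommand{\e}{\mathbf e}
\newcommand{\uu}{\mathbf u}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Multicolor $H$-Tilings and Spanning Subgraphs with High Discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\delta_q(H)$ be the minimum degree threshold forcing an $H$-tiling of linear discrepancy in every $q$-edge-coloring. Brada\v{c}, Christoph and Gishboliner determined it for two colors, and Chan, Cheng, Gishboliner and Li studied it for cliques. We characterize $\delta_q(H)$ for every graph $H$ and every $q$. We then evaluate it, in closed form or by finitely many linear programs, for all $H$ outside one thin, explicitly defined family. This covers all regular graphs and all $3$-colorable graphs. For every $H$ with $\chi(H)=r\ge4$ and every $q\ge2r(r-1)$, it equals the K\"uhn--Osthus existence threshold. We also prove a discrepancy version of the bandwidth theorem with the optimal minimum degree, and show that the threshold for the $k$th power of a Hamilton cycle is $\max\{\frac{k}{k+1},\frac{q+1}{2q}\}$ for all $k$ and $q$.
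\end{abstract}

\section{Introduction}

Discrepancy problems for graphs ask when every edge-coloring of a host graph contains a prescribed subgraph in which some color is overrepresented.

\begin{definition}[Discrepancy]
A $q$-edge-colored graph $F$ has discrepancy at least $t$ if some color is used on at least $(e(F)+t)/q$ of its edges.
\end{definition}

For spanning subgraphs of complete graphs, the subject goes back to Erd\H{o}s, F\"uredi, Loebl and S\'os \cite{EFLS}; see \cite{BPPR,CGK} for recent results. Balogh, Csaba, Jing and Pluh\'ar \cite{BCJP} began the study of hosts of large minimum degree. The aim is to learn how much the classical Dirac-type conditions must be strengthened to force discrepancy $\Omega(n)$. For Hamilton cycles and perfect matchings, the required minimum degree is $(\frac{q+1}{2q}+o(1))n$ \cite{BCJP,FHLT,GKM}. Here we treat two general Dirac-type theorems, the K\"uhn--Osthus theorem and the bandwidth theorem, with any number of colors.

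Let $H$ be a graph with at least one edge. An \emph{$H$-tiling} of $G$ is a set of disjoint copies of $H$ covering $V(G)$. A \emph{$k$-coloring} of $H$ is a partition of $V(H)$ into independent sets $A_1,\dots,A_k$, possibly empty. It is \emph{balanced} if these sets have equal size.

\begin{theorem}[K\"uhn--Osthus \cite{KO}]\label{thm:KO}
For every $H$ there are an explicit number $\dex(H)=1-1/\chi^*(H)$ and a constant $C$ such that every $n$-vertex graph $G$ with $|H|$ dividing $n$ and $\delta(G)\ge\dex(H)n+C$ has an $H$-tiling. The number $\dex(H)$ is best possible.
\end{theorem}

For $r=\chi(H)$ we have $1-\frac1{r-1}<\dex(H)\le1-\frac1r$, with equality on the right if all $r$-colorings of $H$ are balanced. Our proofs use nothing else about $\chi^*$.

\begin{definition}[$\delta_q(H)$]
Let $\delta_q(H)$ be the infimum of those $\delta$ for which some $\zeta>0$ has the following property. For all large $n$ divisible by $|H|$, every $q$-edge-colored $n$-vertex graph of minimum degree at least $\delta n$ has an $H$-tiling of discrepancy at least $\zeta n$. Write $\delta_{r,q}=\delta_q(K_r)$.
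\end{definition}

Thus $\delta_{2,q}=\frac{q+1}{2q}$. Balogh, Csaba, Pluh\'ar and Treglown \cite{BCPT} proved that $\delta_{r,2}=\frac r{r+1}$ for $r\ge3$, and asked about other graphs. Brada\v{c}, Christoph and Gishboliner \cite{BCG} then determined $\delta_2(H)$ for every $H$. Chan, Cheng, Gishboliner and Li \cite{CCGL} recently took up the multicolor problem for cliques. For $r\ge3$ they showed that $\delta_{r,q}\le\frac r{r+1}$, and found $\delta_{r,q}$ for all $q\ge\binom r2$ and many smaller $q$. In particular,
\begin{equation}\label{eq:CCGL}
\delta_{r,q}=1-\tfrac1r\quad\text{if $r\ge4$ and $q\ge\tbinom{r+1}2+2$, or if $r=3$ and $q\ge9$.}
\end{equation}

Our first result shows that for all $H$ and $q$, high discrepancy has only one obstruction beyond the absence of a tiling. Identify the colors with the unit vectors $\e_1,\dots,\e_q\in\mathbb R^q$. Put $\uu=(\frac1q,\dots,\frac1q)$ and $\rho=e(H)/|H|$.

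\begin{definition}[Potential, barrier]
Let $(R,f)$ be a finite $q$-edge-colored graph. An \emph{$H$-potential} is a map $p:V(R)\to\mathbb R^q$ such that every homomorphism $\phi:H\to R$ satisfies
\begin{equation}\label{eq:pot}
\sum_{uv\in E(H)}f(\phi(u)\phi(v))=\rho\sum_{u\in V(H)}p(\phi(u)).
\end{equation}
Given vertex weights $\mu\ge0$ of total $\mu(R)>0$, put $\bar\delta(R)=\min_v\mu(N(v))/\mu(R)$. The weighted graph $R$ is an \emph{$H$-barrier} if it has an $H$-potential with $\mu$-average $\uu$. Let $b_q(H)$ be the supremum of $\bar\delta(R)$ over all $H$-barriers.
\end{definition}

\begin{theorem}\label{thm:barrier}
For every $H$ and every $q\ge2$, $\delta_q(H)=\max\{\dex(H),b_q(H)\}$.
\end{theorem}

Most of our work goes into evaluating this supremum. In view of \cite{BCG}, we do so for $q\ge3$. Call $H$ \emph{$k$-additive} if for each of its $k$-colorings there are reals $a_1,\dots,a_k$ with $e(A_i,A_j)=a_i+a_j$ for all $i\ne j$. This is automatic for $k\le3$. For $k\ge4$ it is the ``$C_4$-condition'' of \cite{BCG}: every $k$-coloring has $e(A_1,A_2)+e(A_3,A_4)=e(A_1,A_3)+e(A_2,A_4)$. It turns out that every regular graph behaves like a suitable clique.

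\begin{theorem}\label{thm:regular}
Let $q\ge3$ and let $H$ be regular with $\chi(H)=r$. Put $\ell=r$ if $H$ is $(r+1)$-additive, $\ell=r-1$ if $H$ is $r$-additive but not $(r+1)$-additive, and $\ell=2$ otherwise. Then
\[
\delta_q(H)=\max\{\dex(H),\delta_{\ell,q}\}.
\]
\end{theorem}

For example, $\delta_q(C_t)=\frac12+\frac1{2\min\{q,t\}}$ for odd $t\ge5$. Where $\delta_{\ell,q}$ is not given by \cite{CCGL}, our proof expresses it through finitely many linear programs.

For irregular graphs we need two more notions. Call an $r$-chromatic graph $H$ \emph{affine} if there are constants $\alpha_0,\alpha_1$ such that all its $r$-colorings satisfy
\begin{equation}\label{eq:affine}
e(A_i,A_j)=\alpha_0|H|+\alpha_1(|A_i|+|A_j|)\qquad\text{for all }i\ne j.
\end{equation}
If $r\ge3$ and $\dex(H)<1-\frac1r$, these constants are unique. Call $H$ \emph{exceptional} if it is irregular and affine, $r\ge4$, $\dex(H)<1-\frac1r$, and either $\alpha_0=0$ or $r-2+\alpha_1/\alpha_0\in\{0,\pm\frac12,\pm1\}$.

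\begin{theorem}\label{thm:irregular}
Let $q\ge3$ and let $H$ be irregular with $\chi(H)=r$. Call $k\in\{r,r+1\}$ \emph{admissible} if $H$ is $k$-additive and $q$ divides both $k-1$ and $\binom k2$. If some $k$ is admissible, then $\delta_q(H)=1-\frac1k$. Otherwise $\delta_q(H)=\dex(H)$, unless $\dex(H)<1-\frac1r$ and one of the following holds.
\begin{enumerate}
\item $r=2$ and all components of $H$ have the same average degree. Then $\delta_q(H)=\max\{\dex(H),\frac1q\}$.
\item $r=q=3$ and $H$ is affine. Then $\delta_q(H)=\frac23$.
\item $r=3$, $q\ge4$, and $\sum_{u\in C\cap A_1}d_H(u)=2\rho|C\cap A_1|$ for every $3$-coloring and every component $C$ of $H[A_1\cup A_2]$. Then $\delta_q(H)=\max\{\dex(H),\frac12+\frac1{2q(2q-3)}\}$.
\item $r\ge4$ and $H$ is affine. If $H$ is not exceptional, then $\delta_q(H)=\max\{\dex(H),\omega_q(H)\}$, where $\omega_q(H)$ is the largest optimum among the finitely many linear programs described after Lemma \ref{lem:steady}.
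\end{enumerate}
\end{theorem}

The stabilization in \eqref{eq:CCGL} extends to all graphs of chromatic number at least $4$, exceptional or not.

\begin{theorem}\label{thm:many}
If $\chi(H)=r\ge4$ and $q\ge2r(r-1)$, then $\delta_q(H)=\dex(H)$.
\end{theorem}

We now turn to general spanning subgraphs. A graph has \emph{bandwidth} at most $b$ if its vertices can be ordered so that adjacent vertices are at most $b$ places apart. B\"ottcher, Schacht and Taraz \cite{BST} proved that minimum degree $(1-\frac1r+o(1))n$ forces every $r$-colorable $n$-vertex graph of bounded degree and bandwidth $o(n)$. All bounded-degree planar graphs have such bandwidth \cite{BPTW}.

An \emph{$(r,\Delta,\beta)$-guest} is an $n$-vertex graph $H$ of maximum degree at most $\Delta$ and bandwidth at most $\beta n$, together with a proper coloring $\sigma:V(H)\to\{0,\dots,r\}$ which uses $0$ at most $\Delta$ times. It is \emph{$\eps$-irregular} if no degree is shared by more than $(1-\eps)n$ vertices. It is \emph{$\eps$-nonadditive} if there is a proper coloring $\sigma':V(H)\to\{0,\dots,r\}$ with the following two properties. The vertices where $\sigma'\ne\sigma$ induce components of order at most $\Delta$, and some four classes $A,B,C,D$ of $\sigma'$ satisfy $e(A,B)+e(C,D)-e(A,C)-e(B,D)\ge\eps n$.

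\begin{theorem}\label{thm:bandwidth}
For all $r,q,\Delta\ge2$ and $\eps>0$ there are $\beta,\zeta>0$ such that the following holds for large $n$. Let $H$ be an $n$-vertex $(r,\Delta,\beta)$-guest with $e(H)\ge\eps n$. In each of the cases below, every $q$-edge-colored $n$-vertex graph $G$ with $\delta(G)\ge(\delta+\eps)n$ contains a copy of $H$ of discrepancy at least $\zeta n$.
\begin{enumerate}[(a)]
\item $\delta=\delta_{r,q}$.
\item $\delta=\max\{1-\frac1r,\frac{q+1}{2q}\}$ and $H$ is $\eps$-nonadditive.
\item $\delta=1-\frac1r$, $H$ is $\eps$-irregular, and either $H$ is $\eps$-nonadditive or $q\nmid\gcd(r,\binom{r+1}2)$.
\end{enumerate}
\end{theorem}

Item (a) is best possible, since a $K_r$-tiling is a guest. Items (b) and (c) show that the extra degree needed for $K_r$-tilings comes from their special structure. To our knowledge the theorem is new even for $q=2$. The following consequence was proved for two colors by Brada\v{c} \cite{Bra}.

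\begin{corollary}\label{cor:powers}
For all $k\ge1$ and $q\ge2$, the minimum degree threshold forcing a $k$th power of a Hamilton cycle with discrepancy $\Omega(n)$ in every $q$-edge-coloring is $\max\{\frac k{k+1},\frac{q+1}{2q}\}$.
\end{corollary}

In one case we do not obtain a finite formula for $\delta_q(H)$, only the supremum in Theorem \ref{thm:barrier}.

\begin{problem}
Evaluate $\delta_q(H)$ when $H$ is exceptional and $3\le q<2r(r-1)$.
\end{problem}

\paragraph{Notation:} The \emph{profile} of a colored graph $F$ is $f(F)=\sum_{e\in E(F)}f(e)$. The profile of a homomorphism is the left side of \eqref{eq:pot}. For a clique $K$ we put $p(K)=\sum_{v\in K}p(v)$ and $d_K(v)=\sum_{w\in K-v}f(vw)$. A vertex is \emph{$c$-monochromatic in $K$} if all its edges in $K$ have color $c$. We write $Z+xy$ for $Z\cup\{x,y\}$, and $N(Z)$ for the common neighborhood of $Z$. Distances in $\mathbb R^q$ are measured in the maximum norm. When discussing $H$-tilings, $r=\chi(H)$.

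\section{Extremal Constructions}

\begin{lemma}\label{lem:lower}
$\delta_q(H)\ge b_q(H)$.
\end{lemma}
\begin{proof}
Blow up each vertex $v$ of a barrier $R$ to $\mu(v)n/\mu(R)+O(1)$ vertices, keeping the colors. The minimum degree is at least $\bar\delta(R)n-O(1)$. By \eqref{eq:pot}, every $H$-tiling has profile $\rho n\uu+O(1)$.
\end{proof}

We start with three simple barriers. The first is the known example for Hamilton cycles \cite{FHLT,GKM}.

\begin{construction}\label{con:small}\leavevmode
\begin{enumerate}[(a)]
\item Take $K_{q+1}$ in color $1$ and independent vertices $x_2,\dots,x_q$. Join $x_c$ to the clique in color $c$, and use equal weights.
\item Take $q$ disjoint copies of $K_N$, one in each color, with equal weights.
\item Take triangles $zx_cw_c$, $2\le c\le q$, sharing only $z$. The edges at $x_c$ have color $c$, and $zw_c$ has color $1$. With $\eta=\frac1{2q(2q-3)}$, give $z,x_c,w_c$ the weights $\frac12-\eta,\frac1{2q},2\eta$.
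\end{enumerate}
\end{construction}

For $q\ge3$, the values of $\bar\delta$ are $\frac{q+1}{2q}$, $\frac{N-1}{qN}$ and $\frac12+\eta$; the first also holds for $q=2$. In (a) and (c), put $p(x_c)=2\e_c-\e_1$ and $p=\e_1$ elsewhere. Then $p$ has average $\uu$, and \eqref{eq:pot} says that the degrees in each $\phi^{-1}(x_c)$ sum to $2\rho|\phi^{-1}(x_c)|$. So (a) is a barrier for every regular $H$. In (c), the preimages of the $x_c$, of the $w_c$ and of $z$ form a $3$-coloring $A_1,A_2,A_3$, and $\phi^{-1}(\{x_c,w_c\})$ is a union of components of $H[A_1\cup A_2]$. So (c) is a barrier for the graphs in Item 3 of Theorem \ref{thm:irregular}. Finally, (b) is a barrier for the graphs in Item 1, with $p=\e_c$ on the $c$th clique.

\begin{construction}[Windmills]
For $k\ge3$, a \emph{$k$-windmill} consists of a $(k-2)$-clique $Z$, the \emph{hub}, and one or more disjoint edges $x_jy_j$, the \emph{blades}, each completely joined to $Z$. A vector-valued function $g$ on its edges is \emph{steady} if $g(x_jy_j)$ and all the sums $g(zx_j)+g(zy_j)$, $z\in Z$, are independent of $j$.
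\end{construction}

Windmills generalize the butterflies of \cite{BCG}.

\begin{lemma}\label{lem:steady}
Suppose that all $k$-colorings of $H$ satisfy \eqref{eq:affine}, and let $g$ be steady on a $k$-windmill $W$. Put $P(v)=\alpha_0g(K)+\alpha_1\sum_{w\in K-v}g(vw)$, where $K$ is any $k$-clique containing $v$. Then every homomorphism $\phi:H\to W$ satisfies $\sum_{uv\in E(H)}g(\phi(u)\phi(v))=\sum_uP(\phi(u))$.
\end{lemma}
\begin{proof}
Steadiness makes $P$ well defined. If $\phi$ uses only one blade, multiply each equation \eqref{eq:affine} by the corresponding value of $g$ and sum.

In general, let $A_z,X_j,Y_j$ be the preimages of $z,x_j,y_j$. The sets $A_z$, $\bigcup X_j$ and $\bigcup Y_j$ form a $k$-coloring, and swapping one $X_j$ with $Y_j$ gives another. Subtracting the two instances of \eqref{eq:affine} yields $e(A_z,X_j)-e(A_z,Y_j)=\alpha_1(|X_j|-|Y_j|)$. Now redirect $X_j,Y_j$ to $x_1,y_1$. With $t_z=g(zx_1)-g(zx_j)=g(zy_j)-g(zy_1)$, both sides of the claimed identity change by $\alpha_1(|X_j|-|Y_j|)\sum_zt_z$. Doing this for every $j$ reduces to one blade.
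\end{proof}

For affine $H$, let $\omega_q(H)$ be the largest $\bar\delta(W)$ over all weighted $r$-windmills with a steady $q$-coloring for which $\alpha_0f(K)+\alpha_1d_K(v)$ has average $\rho\uu$. (It is $0$ if there are none.) These windmills are $H$-barriers by Lemma \ref{lem:steady}. Identically colored blades can be merged without decreasing $\bar\delta$, so $2^{r-2}$ blades suffice. For each of the finitely many colored windmills, finding the best weights is a linear program.

For regular graphs we first record what $K_\ell$-potentials look like. Given $p$, write
\[
g(vw)=f(vw)-\tfrac12(p(v)+p(w)).
\]
If $H$ is regular, then \eqref{eq:pot} says precisely that $\sum_{uv\in E(H)}g(\phi(u)\phi(v))=0$.

\begin{lemma}\label{lem:cliquepot}
Let $\ell\ge2$. A colored $(\ell+1)$-clique $K$ has exactly one $K_\ell$-potential, given by
\begin{equation}\label{eq:formula}
\tbinom\ell2p(v)=\ell d_K(v)-f(K).
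\end{equation}
Let $p$ be a $K_\ell$-potential on $R$, let $Z$ be an $(\ell-1)$-clique and let $z\in Z$. Then
\[
g(xy),\qquad g(zx)+g(zy),\qquad\sum_{z'\in Z}g(z'y),\qquad f(zx)+f(zy)-f(xy)
\]
do not depend on the edge $xy$ inside $N(Z)$.
\end{lemma}
\begin{proof}
Formula \eqref{eq:formula} gives $\frac{\ell-1}2p(K-v)=f(K-v)$, and the sums $p(K-v)$ determine $p$. For the second part, $g$ sums to zero on every $\ell$-clique. Hence it sums to zero on $Z+xy$, and on the edges at each vertex of $Z+xy$. So $g(zx)+g(zy)=-\sum_{z'\in Z-z}g(zz')$, $g(xy)=g(Z)$ and $\sum_{z'}g(z'y)=-g(Z)$. The last quantity is $g(zx)+g(zy)-g(xy)+p(z)$.
\end{proof}

The invariance of the last quantity is the bowtie identity of \cite{CCGL}. The extremal examples of that paper are the one-blade case of (ii) below.

\begin{construction}\label{con:regular}
For $\ell\ge3$, take either
\begin{enumerate}[(i)]
\item a colored $(\ell+1)$-windmill in which $f(zx_j)+f(zy_j)-f(x_jy_j)$ is independent of $j$ for each $z\in Z$, or
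\item a steadily colored $\ell$-windmill together with independent vertices $v_1,\dots,v_q$, where $v_c$ is joined to the whole windmill in color $c$.
\end{enumerate}
\end{construction}

\begin{lemma}\label{lem:regcon}
Each of these graphs has a unique $K_\ell$-potential. It is an $H$-potential for every regular $(\ell+1)$-additive graph $H$.
\end{lemma}
\begin{proof}
Put $k=\ell+1$. Changing the blade in (i), or changing $v_c$ in (ii), adds the same vector $t$ to $d_K(v)$ for all retained $v$, and adds $\ell t$ to $f(K)$. Changing the blade in (ii) adds nothing to either. So \eqref{eq:formula} does not depend on the $k$-clique $K\ni v$. Every $\ell$-clique lies in a $k$-clique, so this is the unique $K_\ell$-potential.

In (ii), $p(v_c)-2\e_c$ is independent of $c$, and hence so is $g(v_cw)$. Identifying the $v_c$ therefore gives a $k$-windmill on which $g$ is well defined. In both cases $g$ is steady by Lemma \ref{lem:cliquepot}, and it sums to zero at each vertex of each $k$-clique. For $H$ as stated, $2\rho|A_i|=(k-2)a_i+e(H)/(k-1)$, so all $k$-colorings satisfy \eqref{eq:affine} with fixed constants. Now apply Lemma \ref{lem:steady}, in which $P=0$.
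\end{proof}

\section{The Key Lemmas}

\subsection{Potentials on a Clique}

A colored clique is a \emph{star} if the edges at one vertex, the \emph{center}, have one color, and all other edges have a second color. The argument producing stars below is as in \cite{BCPT,CCGL}.

\begin{lemma}\label{lem:local}
Let $p$ be an $H$-potential on $R$, and let $K$ be a $k$-clique with $k\ge r$.
\begin{enumerate}[(a)]
\item $f(K)=\frac{k-1}2p(K)$.
\item Suppose that a class of some $k$-coloring of $H$ has $t|H|$ vertices and meets $s\,e(H)$ edges. Then for all $v,w\in K$,
\[
\frac{ks-2}{k-2}\,(d_K(v)-d_K(w))=(kt-1)(p(v)-p(w)),
\]
where the left side is read as $0$ if $k=2$. Hence, if $H$ has an unbalanced $k$-coloring, the colors of $K$ determine $p$ on $K$.
\item If $H$ is not $k$-additive, then $f(vw)=a_v+a_w$ on $K$ for some vectors $a_v$. Any clique of order at least $4$ colored in this way is monochromatic or a star.
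\item If $H$ is irregular and $L+x$, $L+x'$ are $r$-cliques, then $f(L+x)=f(L+x')$ and $p(x)=p(x')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Map the classes of a $k$-coloring to $K$ by a uniformly random bijection. Averaging \eqref{eq:pot} gives (a). Conditioning on the given class going to $v$, we get for $k\ge3$ that
\[
s\,\frac{d_K(v)}{k-1}+(1-s)\frac{f(K)-d_K(v)}{\binom{k-1}2}=t\,p(v)+(1-t)\frac{p(K)-p(v)}{k-1}.
\]
For $k=2$ the left side is $f(K)$. Subtracting the same identity for $w$ gives (b).

For (c), write $e_{ij}=e(A_i,A_j)$ and choose a $k$-coloring with $e_{12}+e_{34}\ne e_{13}+e_{24}$. Map $A_i$ to $v_i$, for any ordering $v_1,\dots,v_k$ of $K$. We may swap the images of $A_1,A_4$, and independently those of $A_2,A_3$. In the alternating sum of \eqref{eq:pot} over these four maps, the right side cancels and the left side is
\begin{equation}\label{eq:four}
(e_{12}+e_{34}-e_{13}-e_{24})\big(f(v_1v_2)+f(v_3v_4)-f(v_1v_3)-f(v_2v_4)\big).
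\end{equation}
So the second factor always vanishes. Then $a_v=\frac12(f(vx)+f(vy)-f(xy))$ is independent of $x,y$, and $f(vw)=a_v+a_w$. If $f(xz)=\e_c\ne\e_{c'}=f(x'z)$, it follows that $f(xw)=\e_c$ and $f(x'w)=\e_{c'}$ for all $w\notin\{x,x'\}$. Also $f(xx')+f(ww')=\e_c+\e_{c'}$ for all distinct such $w,w'$. This describes a star with center $x$ or $x'$.

For (d), fix $u\in V(H)$ and an $r$-coloring. Map the class of $u$ to $x$, and the other classes to $L$ by a random bijection. Moving $u$ alone to $x'$ and averaging gives $\frac{d_H(u)}{r-1}(f(L+x')-f(L+x))=\rho(p(x')-p(x))$. This holds for two values of $d_H(u)$, so both differences vanish.
\end{proof}

\subsection{Linked Cliques}

A vertex \emph{misses} its non-neighbors, including itself. A weighted graph $R$ is \emph{$k$-dense} if every vertex misses weight at most $1$ and $\mu(R)>k-1$. Unless stated otherwise, we scale a barrier so that $\mu(R)=1/(1-\bar\delta(R))$. It is then $k$-dense exactly when $\bar\delta(R)>1-\frac1{k-1}$. In a $k$-dense graph, every smaller clique extends greedily to a $k$-clique, and every neighborhood is $(k-1)$-dense.

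An \emph{exchange} turns a $k$-clique $L+x$ into a $k$-clique $L+x'$. It \emph{preserves colors} if $f(xz)=f(x'z)$ for all $z\in L$. Two $k$-cliques are \emph{linked} if a sequence of exchanges turns one into the other. Such clique components were studied in \cite{ABH,Hng}, and the set $U(K)$ below adapts one used in \cite{CCGL}.

\begin{lemma}\label{lem:link}
Let $R$ be $k$-dense, $k\ge2$. For a $k$-clique $K$, fix a maximal clique $Q\supseteq K$, and let $U(K)$ be the set of vertices with at least $k-1$ neighbors in $Q$.
\begin{enumerate}[(a)]
\item Each vertex of $U(K)$ lies in a $k$-clique linked to $K$, and the complement of $U(K)$ has weight less than $1$.
\item Any two $k$-cliques are linked to two $k$-cliques with at least $k-2$ common vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim in (a) is clear. Every vertex misses some vertex of $Q$, and those outside $U(K)$ miss at least $|Q|-k+2$. So $|Q|\ge\mu(R)+(|Q|-k+1)\mu(V(R)\setminus U(K))$, which gives the second claim.

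Item (b) is trivial for $k=2$. For $k\ge3$ and $k$-cliques $K,K'$, Item (a) gives a vertex $v\in U(K)\cap U(K')$. Pass to linked cliques containing $v$, and use induction in $N(v)$.
\end{proof}

It follows that in an $(r+1)$-dense graph all $r$-cliques are linked. This remains true for ordered $r$-cliques, where an exchange changes one entry, because the spare vertex of an $(r+1)$-clique allows any reordering.

\subsection{From Tilings to Potentials}

We use the multicolor degree form of the regularity lemma (see \cite{KS}). Let $\eps'\ll d$ and let $G$ be a large colored graph. There are a partition $V_0,\dots,V_m$ of $V(G)$ and a spanning subgraph $G'$ as follows. We have $1/\eps'\le m\le M(\eps',q)$ and $|V_0|\le\eps'n$. The \emph{clusters} $V_1,\dots,V_m$ have equal size and are independent in $G'$. Every vertex loses at most $(qd+\eps')n$ neighbors in $G'$. Between two clusters, each color of $G'$ is either absent or \emph{available}, meaning that it forms an $\eps'$-regular pair of density at least $d$. The \emph{reduced graph} $R$ on $[m]$ consists of the pairs with an available color, and $\delta(R)/m\ge\delta(G)/n-qd-2\eps'$.

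The next lemma views a potential as the linear-algebraic dual of a \emph{template} \cite{BCPT,BCG}, that is, of a graph having two tilings with different profiles. Put $k(H)=r$ if $\dex(H)<1-\frac1r$, and $k(H)=r+1$ otherwise. Then $H$ has an unbalanced $k(H)$-coloring, and every $R$ with $\bar\delta(R)>\dex(H)$ is $k(H)$-dense after scaling.

\begin{lemma}\label{lem:reduction}
$\delta_q(H)\le\delta^*:=\max\{\dex(H),b_q(H)\}$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:local}(b), potentials on $k(H)$-dense graphs take values in a finite set $P=P(H,q)$. Fix $\eps>0$. There is $\eta>0$ such that every probability distribution on $P$ with mean within $\eta$ of $\uu$ is within total variation distance $\eps/4$ of a distribution with mean $\uu$ whose support lies inside its own. Otherwise, the limit of a convergent sequence of counterexamples would give a contradiction.

Take $\eps'\ll d\ll\eta,\eps,1/|H|,1/q$. Apply the regularity lemma to a colored graph $G$ with $\delta(G)\ge(\delta^*+\eps)n$ and $|H|$ dividing $n$. Then $\delta(R)\ge(\delta^*+\eps/2)m$. Consider homomorphisms $H\to R$ together with a choice of an available color for each edge of $H$. Each has a profile, and a load vector in $\mathbb Z^m$ which counts preimages.

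\paragraph{Case 1:} No linear map sends all load vectors to their profiles. Then two multisets of such homomorphisms have the same total load and different total profiles, and their size is bounded in terms of $m,H,q$. Regard them as two $H$-tilings of one set $B$, whose elements are assigned to clusters.

To make the tilings edge-disjoint, identify $B$ with a cyclic group and work on $B\times B$, assigning $(v,i)$ to the cluster of $v$. For each $i$, put the first tiling on $\{(v,i):v\in B\}$ and the second on $\{(v,i+v):v\in B\}$. The union is a colored graph $F$ of bounded order and maximum degree at most $2|H|$, with two $H$-tilings of different profiles.

The standard greedy embedding into regular pairs \cite{KS} gives $\xi n$ disjoint copies of $F$ in $G$, for a small $\xi=\xi(M,H,q)>0$. Tile the rest of $G$ by Theorem \ref{thm:KO}. We obtain two $H$-tilings whose profiles differ by at least $\xi n$, so one has discrepancy $\Omega(n)$.

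\paragraph{Case 2:} There is such a linear map. Every edge of $R$ lies in an $r$-clique, so it is used by some homomorphism, and therefore has only one available color. Thus $R$ is a colored graph with an $H$-potential $p$. Let $\bar p$ be its unweighted average.

If $\bar p$ were within $\eta$ of $\uu$, reweighting the level sets of $p$ would give a barrier with $\bar\delta\ge\delta^*+\eps/4$, which is impossible. By Theorem \ref{thm:KO}, $G'$ has an $H$-tiling. Its copies of $H$ avoiding $V_0$ cover all but at most $|H|\eps'n$ vertices. As $P$ is finite, its profile is $\rho n\bar p+O(\eps'n)$, with a constant depending only on $H$ and $q$. So it has discrepancy $\Omega(n)$.
\end{proof}

\subsection{The Embedding Lemma}

Let $(H,\sigma)$ be an $(r,\Delta,\beta)$-guest. A homomorphism $\psi:H\to R$ is \emph{tame} if there is an ordered clique $(x_0,\dots,x_r)$ such that the \emph{modified} vertices, those with $\psi(u)\ne x_{\sigma(u)}$, induce components of order at most $\Delta$. It is \emph{plain} if no vertex is modified. In an $(r+1)$-dense graph, every ordered $r$-clique gives a plain homomorphism, by choosing any $x_0$. The \emph{load} of $x$ is the number of vertices $u\in\psi^{-1}(x)$ with $\sigma(u)\ne0$. A random tame homomorphism is \emph{even} if all vertices of $R$ have the same expected load.

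\begin{lemma}[Embedding lemma]\label{lem:embed}
For all $r,q,\Delta\ge2$ and $\eps,\eta>0$ there is $\beta>0$ such that the following holds for large $n$. Let $G$ be a colored $n$-vertex graph with $\delta(G)\ge(\delta+\eps)n$, where $\delta\ge1-\frac1r$. Then there is a colored graph $R$ on $m\ge1/\eta$ vertices, with $r\mid m$ and $\delta(R)\ge(\delta+\eps/2)m$, which has the following property. For every $n$-vertex $(r,\Delta,\beta)$-guest $H$ and every even random tame homomorphism $\psi:H\to R$, some copy of $H$ in $G$ has profile within $\eta n$ of the expected profile of $\psi$.
\end{lemma}

The proof follows the strategy of \cite{BST} and uses two tools. The Hajnal--Szemer\'edi theorem \cite{HS} gives a $K_r$-tiling in every $n$-vertex graph with $r\mid n$ and minimum degree at least $(1-\frac1r)n$. Applying it to blow-ups and taking limits gives the first tool.
\begin{itemize}
\item[(T)] If $\delta(R)\ge(1-\frac1r+\frac\eps2)|R|$, then every function $V(R)\to[1-\frac\eps5,1+\frac\eps5]$ is a nonnegative combination of indicator functions of $r$-cliques.
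\end{itemize}
For the second, call a pair $(A,B)$ \emph{$(\eps,d)$-lower-regular} if any subsets of $A$ and $B$ of relative size at least $\eps$ have density at least $d-\eps$ between them.

\begin{lemma}[{Blow-up lemma \cite[Lemma 7.1]{ABHKP}}]\label{lem:blowup}
For all $r,\Delta$ and $\alpha,d>0$ there is $\eps>0$ such that the following holds for each $m$ and all large $n$. Let $R_0\subseteq R$ be graphs on $[m]$ with $\Delta(R_0)\le r$. Let $V_1,\dots,V_m$ partition an $n$-vertex graph $G$ into parts whose sizes differ by a factor of at most $2$. Suppose that $(V_x,V_y)$ is $(\eps,d)$-lower-regular for $xy\in E(R)$, and that each vertex of $V_x$ has at least $d|V_y|$ neighbors in $V_y$ for $xy\in E(R_0)$. Let $\Delta(H)\le\Delta$, and let $\phi:H\to R$ be a homomorphism with $|\phi^{-1}(x)|=|V_x|$ for all $x$. Suppose that for at least an $\alpha$-fraction of the vertices $u$ of each $\phi^{-1}(x)$, all walks of length two from $u$ are mapped into $R_0$. Then $H$ embeds in $G$ with each $\phi^{-1}(x)$ mapped onto $V_x$.
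\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:embed}]
Take $\beta\ll1/t\ll\xi\ll1/M\ll\eps'\ll d\ll\gamma\ll\eta,\eps,1/r,1/q,1/\Delta$.

\emph{Preparing $G$.} Apply the regularity lemma, and move fewer than $r$ clusters to $V_0$ so that $r\mid m$. Give each edge of $R$ one available color, and keep only that color in the corresponding pair. Fix a $K_r$-tiling $R_0$ of $R$. Move to $V_0$ every vertex adjacent to less than a $(d-\eps')$-fraction of some other cluster in its $R_0$-clique. Each cluster loses at most an $r\eps'$-fraction.

By the degree condition, each $v\in V_0$ is adjacent in $G$ to at least a $d$-fraction of every cluster in at least $\eps m/r$ cliques of $R_0$. Add $v$ to a cluster of such a clique, keeping these edges. We can do so with no cluster receiving more than $\sqrt{\eps'}n/m$ vertices. Now $|V_x|=(1\pm2\sqrt{\eps'})n/m$, and the conditions on $G$ in Lemma \ref{lem:blowup} hold with parameters $((\eps')^{1/5},d/2)$.

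\emph{A random assignment.} Define a random tame homomorphism $\psi^*$ as follows. With probability $1-2\gamma$, use $\psi$. With probability $\gamma$, use the plain homomorphism of a uniformly random, randomly ordered clique of $R_0$. With probability $\gamma$, use the plain homomorphism of a randomly ordered $r$-clique drawn from a distribution $\mathcal D$. We choose $\mathcal D$ so that the expected loads of $\psi^*$ are proportional to the sizes $|V_x|$. This prescribes vertex marginals within a factor $1\pm2\sqrt{\eps'}/\gamma$ of uniform. By (T), this can be achieved after first giving each ordered $r$-clique probability $m^{-r-2}$.

Cut the bandwidth order into $t$ intervals of length between $n/2t$ and $2n/t$, with no vertex of $\sigma^{-1}(0)$ within $\sqrt\beta n$ places of a cut. Map each interval by an independent sample of $\psi^*$. Consider the loads, the profile inside the intervals, and the number of vertices of each class of $\sigma$ in the intervals receiving each plain homomorphism. These are $O_M(1)$ quantities, each of variance $O(\Delta^2n^2/t)$. By Chebyshev's inequality, we may fix an outcome in which all are within $\xi n$ of their expectations.

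\emph{Repairing the cuts.} Reset to its plain image every modified component coming within $\sqrt\beta n$ places of a cut. The ordered $r$-cliques on the two sides of a cut are linked by at most $m^r$ exchanges. Use the successive cliques on successive blocks of $\lceil\beta n\rceil$ vertices at the cut. Consecutive cliques differ in only one entry, so we get a homomorphism $H\to R$. Only $O(t\sqrt\beta n)$ images have changed, so each $x$ has $|V_x|\pm2\xi n$ preimages.

\emph{Repairing the sizes.} The sizes can be corrected by moving at most $2m\xi n$ vertices along each edge of a spanning tree of $R$. Suppose that we must move vertices from $x$ to $x'$, and extend $xx'$ to an $(r+1)$-clique $L+xx'$. By the choice of $\mathcal D$, at least $\sqrt\xi n$ vertices are mapped to $x$ and have all their neighbors mapped to $L$. Any of them can be moved to $x'$. Choose all the vertices to be moved greedily so that they form an independent set, and move them.

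The second component of $\psi^*$ supplies the last condition of Lemma \ref{lem:blowup}, with $\alpha=\gamma/2$. So $H$ embeds in $G$, and every edge avoiding $V_0$ receives the color of its image in $R$. The total error in the profile is $O(\gamma\Delta n)\le\eta n$.
\end{proof}

\subsection{The Structure of Barriers}

The next two lemmas replace a barrier of arbitrary size by one of our constructions. They are proved in Section \ref{sec:structure}.

\begin{lemma}\label{lem:A}
Let $H$ be irregular, affine and not exceptional, with $r\ge4$ and $\dex(H)<1-\frac1r$. Then every $r$-dense $H$-barrier $R$ has $\bar\delta(R)\le\omega_q(H)$.
\end{lemma}

\begin{lemma}\label{lem:B}
Let $\ell,q\ge3$ and let $R$ be an $(\ell+1)$-dense $K_\ell$-barrier. Then some graph $W$ from Construction \ref{con:regular} can be weighted so that it is a $K_\ell$-barrier with $\bar\delta(W)\ge\bar\delta(R)$.
\end{lemma}

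Identical blades can again be merged, so Lemma \ref{lem:B} also leaves only finitely many linear programs.

\section{Proof of Lemmas \ref{lem:A} and \ref{lem:B}}\label{sec:structure}

We label vertices by their potentials and show that the label multisets of the $k$-cliques form a sunflower. We then move all the weight to a windmill with one blade per petal. For Lemma \ref{lem:B}, monochromatic vertices obstruct this argument and need separate treatment.

\subsection{Labeled cliques}

In this subsection $k\ge3$, and $R$ is $k$-dense with no $(k+1)$-clique. So $U(K)$ consists of the vertices missing exactly one vertex of $K$. We are given a labeling $\lambda$ of $V(R)$ such that
\begin{equation}\label{eq:star}
\text{if $Z+xy$ and $Z+x'y'$ are $k$-cliques and $\lambda(x)=\lambda(x')$, then $\lambda(y)=\lambda(y')$.}
\end{equation}
In particular, exchanges preserve labels. The \emph{type} of a $k$-clique is its multiset of labels. If there is more than one type, Lemma \ref{lem:link}(b) gives $k$-cliques $Z+e_1$ and $Z+e_2$ of different types, where $e_1,e_2$ are edges.

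\begin{lemma}\label{lem:sunflower}
Let $Z+e_1$ and $Z+e_2$ be $k$-cliques of different types.
\begin{enumerate}[(a)]
\item Every $k$-clique $K$ is linked to a clique $Z'+e$ such that, for some $i\in\{1,2\}$, $Z'+e_i$ arises from $Z+e_i$ by exchanges which keep $e_i$.
\item Every type consists of $\lambda(Z)$ and two further labels, its \emph{petal}. Petals of different types have no label in common. In particular, the \emph{kernel} $\lambda(Z)$ does not depend on the choice of $Z,e_1,e_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:star}, $e_1$ and $e_2$ have no label in common. They lie in different components of $R[N(Z)]$, since the two cliques are not linked. We prove (a) by induction on $k$.

Let $k=3$ and $Z=\{z\}$. Take $v\in U(K)\cap U(z+e_1)$. After an exchange we may assume that $v\in K$. Now take $w\in U(K)\cap U(z+e_2)$. If $v$ or $w$ misses $z$, then it can be exchanged for $z$, and it serves as $Z'$. Otherwise $v$ lies in the component of $e_1$ in $R[N(z)]$ and has a label of $e_1$, and likewise for $w$ and $e_2$. Then $w$ misses $v$ and $\lambda(w)\ne\lambda(v)$. But as $w\in U(K)$, it can be exchanged for $v$ in $K$, a contradiction.

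Let $k\ge4$. By Lemma \ref{lem:link}(a), there is $v\in U(K)\cap U(Z+e_1)\cap U(Z+e_2)$. If $v$ were in $N(Z)$, it would have neighbors in both $e_1$ and $e_2$. So $v$ misses some $z\in Z$. Exchange $v$ for $z$ in both cliques, exchange it into $K$, and use induction in $N(v)$.

By (a), every type contains $\lambda(Z)$. By Lemma \ref{lem:link}(b) and \eqref{eq:star}, two different types intersect in a multiset of size exactly $k-2$. This proves (b).
\end{proof}

\begin{lemma}[Windmill lemma]\label{lem:windmill}
Suppose also that $R$ is colored and that all exchanges preserve colors. Then there is a colored, labeled and weighted $k$-windmill $W$ with the following properties.
\begin{enumerate}[(a)]
\item Each $k$-clique of $W$ is isomorphic, with its colors and labels, to a $k$-clique of $R$.
\item For each $j\ge2$ there is $i<j$ such that the hub and the $i$th and $j$th blades form a colored subgraph of $R$, up to isomorphism.
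\item Each label has the same total weight in $W$ as in $R$, and each vertex of $W$ misses weight at most $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m(a)$ be the total weight of label $a$ in $R$. If no type contains $a$ more than $j$ times, then $m(a)\le j$, since a set of weight greater than $j$ contains a $(j+1)$-clique. So if there is only one type, we take $W$ to be one $k$-clique and divide each $m(a)$ equally among its vertices with label $a$.

Otherwise, start with a hub $Z$ and blades $e_1,e_2$ as in Lemma \ref{lem:sunflower}. For every other type, take a clique $Z'+e$ of that type from Lemma \ref{lem:sunflower}(a). The exchanges give an isomorphism $Z+e_i\to Z'+e_i$ which fixes $e_i$ and preserves colors and labels. Use it to attach a copy of $e$ to $Z$. Then (a) and (b) hold.

Let $\kappa(a)$ be the multiplicity of $a$ in the kernel, and let $B$ be the set of labels in no petal. For $a\in B$, the hub vertices with label $a$ share $m(a)\le\kappa(a)$ equally. For $a\notin B$, each hub vertex with label $a$ gets weight $1$, and the blade vertices with label $a$ share $m(a)-\kappa(a)$ equally. The blades then have total weight $1+s$, where
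\[
s=\mu(R)-(k-1)+\kappa(B)-m(B)>0.
\]
A hub vertex misses only itself. A blade vertex misses exactly the blade vertices other than its partner. So it suffices to show that each blade vertex has weight at least $s$.

Let $a$ occur $j\in\{1,2\}$ times in the petal of a type $T$, and let $K$ be a clique of type $T$ in $R$. Let $K_a$ be its set of $\kappa(a)+j$ vertices with label $a$, and let $L$ be its set of vertices with labels outside $B\cup\{a\}$. Let $S$ consist of the vertices of $N(L)$ with labels outside $B$. Then
\[
\mu(S)\ge\mu(R)-|L|-m(B)=s+\kappa(a)+j-1.
\]

If $j=1$, then $L$ contains the other label of the petal more often than the kernel does. So every $k$-clique containing $L$ has type $T$, and all vertices of $S$ have label $a$. Hence $m(a)-\kappa(a)\ge s$.

If $j=2$, then every $k$-clique containing $\kappa(a)+1$ vertices of $K_a$ has type $T$. So every vertex of $S$ misses a vertex of $K_a$, and those missing only one have label $a$. Counting the weight missed by $K_a$ gives $\kappa(a)+2\ge2\mu(S)-m(a)$. Hence $m(a)-\kappa(a)\ge2s$.
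\end{proof}

\subsection{Affine graphs}

\begin{proof}[Proof of Lemma \ref{lem:A}]
By Lemmas \ref{lem:steady} and \ref{lem:local}(b), every $r$-clique $K$ and every $v\in K$ satisfy
\begin{equation}\label{eq:affpot}
\rho p(v)=\alpha_0f(K)+\alpha_1d_K(v).
\end{equation}
If $\alpha_1=0$, then $p$ is constant on each $r$-clique. As $R$ is connected, $p=\uu$ everywhere. A single $r$-clique with equal weights then gives $\omega_q(H)\ge1-\frac1r$. If $\bar\delta(R)\le1-\frac1r$, we are done. Otherwise $R$ has an $(r+1)$-clique with $q$ colors, and by Lemma \ref{lem:local}(c) the graph $H$ is $(r+1)$-additive when $q\ge3$. In this case $r+1$ is admissible, as shown in Step 1 of the proof of Theorem \ref{thm:irregular}. We use the lemma only when $\bar\delta(R)\le1-\frac1r$, and for $\alpha_1=0$ it is to be read with this additional hypothesis.

Let $\alpha_1\ne0$, and consider $r$-cliques $Z+xy$ and $Z+x'y'$. Put $E=f(xy)-f(x'y')$. By \eqref{eq:affpot}, the vector $D=f(zx)+f(zy)-f(zx')-f(zy')$ is the same for all $z\in Z$, and
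\[
((r-2)\alpha_0+\alpha_1)D=-\alpha_0E.
\]
The entries of $D$ lie in $\{0,\pm1,\pm2\}$, and those of $E$ in $\{0,\pm1\}$. As $H$ is not exceptional, it follows that $D=E=0$.

So exchanges preserve colors, and by Lemma \ref{lem:link}(b) all $r$-cliques have the same profile. An $(r+1)$-clique would be monochromatic, and then so would $R$, which is impossible for a barrier. By Lemma \ref{lem:local}(a), $\lambda=p$ satisfies \eqref{eq:star}. The windmill given by Lemma \ref{lem:windmill} is steadily colored by (b), and its labels obey \eqref{eq:affpot} by (a). By (c), they average to $\uu$ and $\bar\delta(W)\ge\bar\delta(R)$.
\end{proof}

\subsection{Monochromatic vertices}

\begin{proof}[Proof of Lemma \ref{lem:B}]
Put $k=\ell+1$. We start with three observations.

\emph{(O1) No set whose complement has weight at most $1$ induces only one color.} A large blow-up of $R$ has a $K_\ell$-tiling by \cite{HS}. At most a $(2/\mu(R)+o(1))$-fraction of its edges meet the complement, and $\mu(R)>3$. So one color would have frequency bounded above $\frac13\ge\frac1q$, whereas $R$ is a barrier.

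\emph{(O2) Let $Z+xy$ and $Z+x'y'$ be $k$-cliques with $p(x)=p(x')$ and $p(y)\ne p(y')$. Then $y$ and $y'$ are monochromatic in these cliques, in different colors.} By Lemma \ref{lem:cliquepot}, $\frac12(p(y)-p(y'))=f(xy)-f(x'y')$, which equals $\e_c-\e_{c'}$ for some $c\ne c'$. The same lemma gives $\sum_{z\in Z}(f(zy)-f(zy'))=|Z|(\e_c-\e_{c'})$, proving (O2). Exchanges preserve $g$, so it also follows that an exchange preserves colors unless the two exchanged vertices are monochromatic in different colors.

Next, suppose that $y$ is $c$-monochromatic in a $k$-clique $L+y$. Put $b=f(L)$ and $\pi(v)=\frac{\ell-1}2p(v)+b/\ell$. By \eqref{eq:formula}, $\pi(v)=d_K(v)-(f(K)-b)/\ell$ for every $k$-clique $K\ni v$.

\emph{(O3) Let $y$ be $c$-monochromatic in a $k$-clique $K$. Then $f(K-y)=b$, and $\pi(w)=d_{K-y}(w)$ for $w\in K-y$. If $K=Z+vw$ with $f(vw)=\e_c$, then $\pi(u)=\sum_{z\in Z}f(uz)$ for all $u\in N(Z)$.} The first claim follows by evaluating \eqref{eq:formula} at $y$. It gives $\pi=d_K-\e_c$ on $K$, and hence the second claim and the case $u=w$ of the third. For general $u$, use $\pi(u)-\pi(w)=f(Z+u)-f(Z+w)$.

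\paragraph{Case 1:} All edges of $R$ at some vertex $y$ have the same color. By (O3), in the $\ell$-dense graph $R[N(y)]$ every $\ell$-clique $L$ has profile $b$ and satisfies $d_L=\pi$. So $\lambda=\pi$ satisfies \eqref{eq:star} for $\ell$-cliques. Also, any two $\ell$-cliques $Y+vw$ and $Y+v'w'$ in $N(y)$ have $f(zv)+f(zw)=f(zv')+f(zw')$ for all $z\in Y$, and $f(vw)=f(v'w')$. In particular, exchanges preserve colors. An $(\ell+1)$-clique in $N(y)$ would be monochromatic, and then so would $N(y)$, contrary to (O1). So Lemma \ref{lem:windmill} replaces $R[N(y)]$ by a steadily colored $\ell$-windmill with the same total weight and the same weighted sum of $\pi$.

For every vertex $u$, the set $N(u)\cap N(y)$ has weight greater than $\ell-2$, so it contains an $(\ell-1)$-clique $Z$. Extend $Z+y$ to a $k$-clique and apply (O3). This shows that $\pi(u)$ is nonnegative with coordinate sum $\ell-1$. Hence
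\[
\sum_{u\notin N(y)}\mu(u)\pi(u)=(\ell-1)\sum_ct_c\e_c,\qquad t_c\ge0,\qquad\sum_ct_c=\mu(R)-\mu(N(y))\le1.
\]
Add vertices $v_c$ of weight $t_c$ as in Construction \ref{con:regular}(ii). In the resulting graph $W$, formula \eqref{eq:formula} gives $\pi(v_c)=(\ell-1)\e_c$ and leaves $\pi$ unchanged on the windmill. So $W$ has the same total weight and average potential as $R$, and each vertex misses weight at most $1$.

\paragraph{Case 2:} Every vertex of $R$ meets at least two colors. We show that Lemma \ref{lem:windmill} applies to $R$ with $\lambda=p$.

\begin{claim}\label{claim}
Let $y$ be $c$-monochromatic in a $k$-clique $L+y$. Then either $L$ has a $c$-monochromatic vertex, or there are $k$-cliques $Z+vw$ and $Z+v'w'$ with $y\in Z$ such that:
\begin{itemize}
\item $Z+vw$ arises from $L+y$ by color-preserving exchanges which keep $y$;
\item $f(vw)=\e_c$, and every $z\in Z$ is joined to $v$ or $w$ in color $c$;
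\item $\{\pi(v),\pi(w)\}\ne\{\pi(v'),\pi(w')\}$ as multisets.
\end{itemize}
In both cases, every vertex of $L$ meets an edge of color $c$ inside $L$.
\end{claim}
\begin{proof}
Call a $k$-clique containing $y$ \emph{good} if $y$ is $c$-monochromatic in it and no other vertex is. We may assume that $L+y$ is good. By (O2), an exchange which starts from a good clique and keeps $y$ preserves colors, and hence goodness. Since $y$ meets a second color, some $k$-clique containing $y$ is not good. Lemma \ref{lem:link}(b), applied in $N(y)$, gives a good clique $Z+vw$ satisfying the first item and a clique $Z+v'w'$ which is not good. By Lemma \ref{lem:cliquepot}, all $z\in Z$ satisfy
\[
f(zv)+f(zw)+f(v'w')=f(zv')+f(zw')+f(vw).
\]

Suppose that $f(vw)\ne f(v'w')$. Then $f(vw)\in\{f(zv),f(zw)\}$ for all $z$, and $z=y$ gives $f(vw)=\e_c$. Since $g(vw)=g(v'w')$, we have $p(v)+p(w)\ne p(v')+p(w')$, which gives the third item.

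Suppose that $f(vw)=f(v'w')$. Then each $z\in Z$ has the same color degrees in both cliques. As the second clique is not good, one of $v',w'$, say $v'$, is $c$-monochromatic in it. This gives the second item. By (O3), $\pi(v')=(\ell-1)\e_c\notin\{\pi(v),\pi(w)\}$.
\end{proof}

Suppose that $R$ has a $(k+1)$-clique. Exchanges preserve $g$, so $g$ is constant on this clique, and therefore zero. By Lemma \ref{lem:local}(c), it contains a monochromatic $k$-clique $K$, say in color $1$. By (O2) and the last sentence of Claim \ref{claim}, exchanges from a monochromatic clique preserve colors. So $p=\e_1$ on $U(K)$. Every edge in $U(K)$ extends to an $\ell$-clique in $U(K)$, and thus has color $1$. This contradicts (O1). Hence $R$ has no $(k+1)$-clique.

Now suppose that $p$ violates \eqref{eq:star}, with cliques $K=Z+xy$ and $K'=Z+x'y'$. By (O2), $y$ and $y'$ are monochromatic in colors $c\ne c'$. The cliques $L=Z+x$ and $L'=Z+x'$ carry the same potentials. So they have the same profile and define the same $\pi$. Apply Claim \ref{claim} and (O3) to both. For every $v\in L\cup L'$, the vector $\pi(v)$ is positive in both coordinates $c$ and $c'$. Thus neither $L$ nor $L'$ has a monochromatic vertex, and the second alternative of the claim holds for both $K$ and $K'$.

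Let $\lambda(v)$ be the class of $\pi(v)$ modulo $(\ell-1)\mathbb Z^q$. For any $k$-cliques $Y+vw$ and $Y+v'w'$, Lemma \ref{lem:cliquepot} gives
\[
\pi(v)+\pi(w)-\pi(v')-\pi(w')=(\ell-1)(f(vw)-f(v'w')).
\]
So $\lambda$ does satisfy \eqref{eq:star}, and $K,K'$ have the same $\lambda$-type $T$.

Take the edges $vw$ and $v'w'$ given by Claim \ref{claim} for $K$. By (O3), the values of $\pi$ at these four vertices are nonnegative integer vectors with sum $\ell-1$. All entries of $\pi(v)$ and $\pi(w)$ are less than $\ell-1$, so neither is congruent to a different vector of this kind. The two cliques in the claim therefore have different $\lambda$-types. By Lemma \ref{lem:sunflower}(b), the petal of $T$ is $\{\lambda(v),\lambda(w)\}$. So the least nonnegative representatives of its two labels add up to $\pi(v)+\pi(w)$. This vector has coordinate sum $2\ell-2$. Its $c$-coordinate is at least $\ell$, because each of the other $\ell-1$ vertices of the clique sends an edge of color $c$ to $\{v,w\}$, and $y$ sends two. The same argument for $K'$ shows that its $c'$-coordinate is at least $\ell$, a contradiction.

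So $p$ satisfies \eqref{eq:star}. Exchanges then preserve both $p$ and $g$, and hence colors. By Lemma \ref{lem:cliquepot}, the windmill given by Lemma \ref{lem:windmill} is as in Construction \ref{con:regular}(i), and its labels form its $K_\ell$-potential. It is the required barrier.
\end{proof}

\section{Proofs of the Main Theorems}

Theorem \ref{thm:barrier} follows from Theorem \ref{thm:KO} and Lemmas \ref{lem:lower} and \ref{lem:reduction}. So for the upper bounds in the next three proofs, it suffices to consider an $H$-barrier $R$ with $\bar\delta(R)>\dex(H)$. We denote its potential by $p$.

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Suppose first that $H$ is $(r+1)$-additive. Adding an empty class to an $r$-coloring shows that $a_1=\dots=a_r$. As $H$ is regular, all $r$-colorings are balanced, and $\dex(H)=1-\frac1r$. It follows that in every case
\begin{equation}\label{eq:ell}
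\dex(H)\ge1-1/\ell.
\end{equation}
The lower bound follows from Construction \ref{con:small}(a) if $\ell=2$. If $\ell\ge3$, it follows from \eqref{eq:ell}, Theorem \ref{thm:barrier} for $K_\ell$, and Lemmas \ref{lem:B} and \ref{lem:regcon}.

For the upper bound, let $k=k(H)$, which is at least $3$. Apply Lemma \ref{lem:local}(b) to a $k$-clique $K$, with $s=2t$ and $kt\ne1$. It shows that
\[
\sum_{w\in K-v}g(vw)=d_K(v)-\tfrac{k-2}2p(v)-\tfrac12p(K)
\]
is independent of $v$. Since $g(K)=0$ by Lemma \ref{lem:local}(a), all these sums vanish. So $g$ sums to zero on every $(k-1)$-clique. If $H$ is $k$-additive, then $\ell=k-1$. If not, Lemma \ref{lem:local}(c) shows that $g$ has the form $a_v+a_w$ on each $k$-clique, and the vanishing sums force $g=0$. In both cases $R$ is a $K_\ell$-barrier, so $\bar\delta(R)\le\delta_{\ell,q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irregular}]
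If $k$ is admissible, then $K_k$ splits into $q$ regular graphs of equal degree. For even $k$, group the matchings of a $1$-factorization. For odd $k$ we have $q\mid\frac{k-1}2$, and we group the factors of a $2$-factorization. By additivity, every homomorphism to this colored clique has profile $\sum_ia_id_K(i)=e(H)\uu$. So $\delta_q(H)\ge1-\frac1k$. The other lower bounds come from Construction \ref{con:small} and Lemma \ref{lem:steady}, using a rainbow triangle with equal weights for Item 2.

\paragraph{Step 1: $\bar\delta(R)>1-\frac1r$.} Then $R$ is connected and every edge lies in an $(r+1)$-clique. By Lemma \ref{lem:local}(d), $p$ is constant, so $p=\uu$. By Lemma \ref{lem:local}(a), every $(r+1)$-clique $K$ has $f(K)=\binom{r+1}2\uu$ and $d_K(v)=f(K)-f(K-v)=r\uu$. So $q$ divides $r$ and $\binom{r+1}2$. As $K$ has at least three colors, $H$ is $(r+1)$-additive by Lemma \ref{lem:local}(c). Thus $r+1$ is admissible.

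In an $(r+2)$-clique $Q$, the color $f(vw)=d_Q(v)-r\uu$ would be independent of $w$, making $Q$ monochromatic. So there is no such clique, and $\bar\delta(R)\le\frac r{r+1}$.

Since $r$ and $r+1$ cannot both be admissible, this proves the theorem if one of them is, and also if $\dex(H)=1-\frac1r$. From now on neither is admissible and $\dex(H)<\bar\delta(R)\le1-\frac1r$. So $R$ is $r$-dense and $H$ has an unbalanced $r$-coloring. By Lemma \ref{lem:local}(a),(b), the potentials on an $r$-clique are linear combinations of its colors. In particular, all $q$ colors appear in $R$.

\paragraph{Step 2: $r=2$.} By Lemma \ref{lem:local}(b),(d), each component of $R$ is monochromatic, with $p$ equal to its color. So $R$ has at least $q$ components and $\bar\delta(R)\le\frac1q$. Map one component $C$ of $H$ to an edge of color $1$, and the others to an edge of color $2$. Then \eqref{eq:pot} gives $e(C)=\rho|C|$, so $H$ is as in Item 1.

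\paragraph{Step 3: if $r\ge3$, then $H$ is affine.} Suppose that $H$ is not $r$-additive, so that $r\ge4$. Then every $r$-clique is monochromatic or a star. Consider a star whose center meets color $c$ and whose other color is $d$. By Lemma \ref{lem:local}(a),(b), its non-central vertices have potential $(1-b)\e_d+b\e_c$, where $b$ depends only on $H$. Its center has potential $(1-a)\e_d+a\e_c$, where $a=2-(r-1)b$. By Lemma \ref{lem:link}, any two $r$-cliques are joined by a chain in which consecutive cliques share at least $r-2\ge2$ vertices.

If $b\notin\{0,1\}$, the potential of a non-central vertex of a star reveals both colors. So consecutive cliques use the same colors, and $R$ has at most two colors, a contradiction.

If $b\in\{0,1\}$, the centers are exactly the vertices whose potential has a negative entry. They form an independent set, and so have weight at most $1$. Following the chains, all other vertices have the same potential, say $\e_1$. If $b=0$ or $r=4$, the first coordinate of $p$ is $-1$ at each center. Its average is then at least $1-2/\mu(R)>\frac13$, a contradiction. If $b=1$ and $r\ge5$, then all edges at centers have color $1$, and consecutive cliques share an edge avoiding the centers. So $R$ again has at most two colors.

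Hence $H$ is $r$-additive. Suppose that $d_K$ is constant on every $r$-clique $K$. Then $p$ is constant by Lemma \ref{lem:local}(b) and connectivity. So $f(K)=\binom r2\uu$ and $d_K=(r-1)\uu$, which makes $r$ admissible. Therefore $d_K(v)\ne d_K(w)$ for some $K,v,w$. Now Lemma \ref{lem:local}(b) shows that $s$ is one fixed affine function of $t$, for all classes of all $r$-colorings. The class $A_i$ meets $(r-2)a_i+e(H)/(r-1)$ edges, so $H$ is affine. For $r\ge4$, Lemma \ref{lem:A} completes the proof.

\paragraph{Step 4: $r=3$.} Step 1 gives the upper bound for $q=3$, so let $q\ge4$. Rescale so that $\mu(R)=1$, and write $\delta=\bar\delta(R)>\frac12$. As in \eqref{eq:affpot}, there is a constant $a$ such that in every triangle $xyz$,
\[
p(z)=af(xy)+\tfrac{1-a}2(f(zx)+f(zy)).
\]
Some two triangles have different sets of colors. By Lemmas \ref{lem:local}(d) and \ref{lem:link}(b), we may take them to be $zx_1y_1$ and $zx_2y_2$, with a color $c$ appearing only in the second. Then the $c$-coordinate of $p(z)$ is zero. Computing it in the second triangle forces $a\in\{0,1,-1\}$.

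Suppose that $a\in\{0,1\}$, so that $p\ge0$. All vertices of $T=N(\{x_1,y_1\})\cup N(\{x_2,y_2\})$ have potential $p(z)$. Put $t_0=\mu(T\setminus N(z))$ and $t_1=\mu(T\cap N(z))$. The two triangles are not linked, so no vertex of $N(z)$ has neighbors in both $x_1y_1$ and $x_2y_2$. Summing the degrees of these four vertices gives
\[
4\delta\le\mu(N(z))+t_1+2(1-\mu(N(z)))+2t_0,
\]
so $t_0+t_1/2>\frac14$. If $a=1$, then $p(z)$ is a unit vector, and its coordinate has average greater than $\frac14$. If $a=0$, the at most two colors in $p(z)$ carry at least half of the potential of every neighbor of $z$. Their total average is at least $\delta/2+t_0+t_1/2>\frac12$. Both conclusions contradict $q\ge4$.

So $a=-1$. The potentials of a monochromatic triangle are $\e_d,\e_d,\e_d$, those of a two-colored triangle are $\e_d,\e_d,2\e_c-\e_d$, and those of a rainbow triangle have the form $\e_b+\e_c-\e_d$. A potential which is not a unit vector determines the profile of its triangle. Any two triangles have a potential value in common, by Lemmas \ref{lem:local}(d) and \ref{lem:link}(b). As $q\ge4$, there is no rainbow triangle, and all triangles contain the same unit vector, say $\e_1$.

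For each $c\ge2$, the vertices with potential $2\e_c-\e_1$ must then have weight $\frac1{2q}$. Pick one such vertex $x_c$. The set $V_1$ of vertices with potential $\e_1$ has weight $\frac{q+1}{2q}$ and contains $N(x_c)$. Each $x_c$ misses weight less than $\frac1{2q}$ in $V_1$, so the $x_c$ have a common neighbor $v$. By Lemma \ref{lem:local}(d), the sets $N(v)\cap N(x_c)$ are pairwise disjoint. Each has weight at least $2\delta-1$, and for $c\ge3$ they avoid $N(x_2)$. Hence $\delta+(q-2)(2\delta-1)\le\frac{q+1}{2q}$, that is, $\delta\le\frac12+\frac1{2q(2q-3)}$.

Finally, take triangles $vx_2w_2$ and $vx_3w_3$, a $3$-coloring of $H$, and a component $C$ of $H[A_1\cup A_2]$. Map $A_3$ to $v$, map $C\cap A_1$ and $C\cap A_2$ to $x_2$ and $w_2$, and map the rest of $A_1$ and $A_2$ to $x_3$ and $w_3$. The second coordinate of \eqref{eq:pot} is the condition in Item 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
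For regular $H$, use Theorem \ref{thm:regular} together with \eqref{eq:CCGL}, \eqref{eq:ell} and $\delta_{2,q}<\frac23$. For irregular $H$ no $k$ is admissible. So by Theorem \ref{thm:irregular}, we may assume that $H$ is affine and $\dex(H)<1-\frac1r$. Then \eqref{eq:affpot} holds.

Fix an $r$-clique $K$, and call the colors not on $K$ \emph{new}. Let $\nu(v)$ be the sum of the new coordinates of $p(v)$. The average of $\nu$ is at least $1-\binom r2/q\ge\frac34$. By Lemma \ref{lem:local}(d), $\nu$ vanishes on $U(K)$, whose complement carries less than a $\frac1{r-1}$-fraction of the weight. For a contradiction, it suffices to show that $\nu\le2$ if $r=4$ and $\nu\le3$ if $r\ge5$.

By Lemmas \ref{lem:local}(d) and \ref{lem:link}(b), any nonzero value of $\nu$ is attained at $x$ in some $r$-clique $Z+xy$, where $Z$ lies in a clique linked to $K$. Let $Z+xy$ have $N>0$ edges of new colors, of which $n_v$ meet $v$. None lies inside $Z$, and $\alpha_0N+\alpha_1n_z=0$ for $z\in Z$. So $\alpha_1\ne0$, and all $n_z$ equal some $j\in\{0,1,2\}$. Moreover,
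\[
\rho\nu(x)=\alpha_1(n_x-j),\qquad\rho\nu(y)=\alpha_1(n_y-j),\qquad\nu(x)+\nu(y)=\frac{2N}{r-1}.
\]
If $j\ne1$, then $n_x=n_y$ and $\nu(x)=\frac N{r-1}<2$. If $j=1$ and $xy$ has a new color, then $N=r-1$ and $n_x,n_y\ge1$, so $\nu(x)\le2$. Otherwise $N=n_x+n_y=r-2$. Then $r\ge5$, because $\nu(x)+\nu(y)\ne0$, and $\nu(x)\le\frac{r-3}{r-4}\cdot\frac{2(r-2)}{r-1}\le3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bandwidth}]
Take $\eta\ll\gamma\ll\eps,1/r,1/q,1/\Delta$, and let $R$ be given by Lemma \ref{lem:embed}. It suffices to find an even random tame homomorphism whose expected profile is at distance at least $\sqrt\eta n$ from $e(H)\uu$.

A random, randomly ordered clique of a $K_r$-tiling $\mathcal T$ of $R$ gives an even plain homomorphism with expected profile $e(H)f(\mathcal T)/e(\mathcal T)+O(1)$. So we are done if $\mathcal T$ has discrepancy at least $\gamma m$. By the definition of $\delta_{r,q}$, this proves (a).

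For (b) and (c), call a set $F$ of at most $r+3$ vertices of $R$ a \emph{switch} if there are two random tame homomorphisms whose loads are supported on $F$, whose expected loads agree, and whose expected profiles are at distance at least $\gamma n$.

Suppose that there are $\gamma m$ disjoint switches. For some color and at least $\gamma m/q$ of them, the first homomorphism exceeds the second by at least $\gamma n$ in that color, after ordering the two suitably. With probability $\theta=\gamma\eps/(10q)$, use the first homomorphism of a random one of these switches. This supplies at most an $\frac\eps{10}$-fraction of the load required at any vertex. By (T), the remaining probability can be given to plain homomorphisms so that the result is even. Using the second homomorphisms instead gives another even homomorphism, whose expected profile differs by at least $\theta\gamma n$. One of the two is as required.

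So we may delete at most $(r+3)\gamma m$ vertices to get an induced subgraph $R'$ with no switch. With suitable equal weights, $R'$ is $(r+1)$-dense. We use three kinds of switches.
\begin{enumerate}
\item \emph{A set of at most $r+3$ vertices with no $K_r$-potential.} It has two multisets of $r$-cliques, of bounded size, which cover each vertex equally often and have different total profiles. Take a random, randomly ordered clique from each, and recall that $e(H)\ge\eps n$.
\item \emph{If $H$ is $\eps$-nonadditive: an $(r+1)$-clique whose coloring is not of the form $a_v+a_w$.} Apply the four maps leading to \eqref{eq:four} to $\sigma'$, and pair them by their signs.
\item \emph{If $H$ is $\eps$-irregular: the union of $r$-cliques $L+x$ and $L+x'$ with different profiles.} Choose sets $S,S'\subseteq V(H)$ of equal size at least $\eps n/(2r(\Delta+1))$. We require that each lies in one nonzero class of $\sigma$, has no neighbor in $\sigma^{-1}(0)$, and consists of vertices of one degree, the two degrees being different. Order $L+x$ randomly, and move $S$ to $x'$ if its class lands on $x$. Separately, do the same with $S'$. The expected loads agree, and the expected profiles differ by at least $|S|/r^2$, as in Lemma \ref{lem:local}(d).
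\end{enumerate}

In case (b), Item 2 shows that each $(r+1)$-clique $K$ of $R'$ satisfies $f(vw)=\frac12(p_K(v)+p_K(w))$ for some $p_K$. This is its unique $K_r$-potential. By Item 1, $p_K$ and $p_{K'}$ agree on $K\cap K'$ whenever $|K\cap K'|\ge r-1$. Lemma \ref{lem:link}(b), applied in $N(v)$, now shows that $p(v)=p_K(v)$ is independent of $K$. So $f(vw)=\frac12(p(v)+p(w))$ on all of $R'$, and $p$ is bounded. Consequently, for every regular spanning subgraph $J$ of $R$ with edges, $f(J)/e(J)$ is within $O(r\gamma)$ of the average of $p$. By \cite{FHLT,GKM}, $R$ has a Hamilton cycle of discrepancy at least $\sqrt\gamma m$. Hence every $K_r$-tiling of $R$ has discrepancy at least $\gamma m$.

In case (c), all $r$-cliques of $R'$ are linked, so by Item 3 they have a common profile $b$. If $b\ne\binom r2\uu$, then every $K_r$-tiling of $R$ has discrepancy at least $\gamma m$. Otherwise each $(r+1)$-clique $K$ of $R'$ has $f(K)=\binom{r+1}2\uu$ and $d_K=r\uu$. Then $q\mid\gcd(r,\binom{r+1}2)$, so $H$ is $\eps$-nonadditive and $r\ge3$. As $K$ is neither monochromatic nor a star, it is a switch by Lemma \ref{lem:local}(c) and Item 2. This is a contradiction.
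\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:powers}]
A slightly unbalanced complete $(k+1)$-partite graph contains no $k$th power of a Hamilton cycle. In a blow-up of Construction \ref{con:small}(a), every regular spanning subgraph of bounded degree has bounded discrepancy. This gives the lower bound.

The case $k=1$ is due to \cite{FHLT,GKM}, so let $r=k+1\ge3$. The $k$th power of $C_n$ has maximum degree and bandwidth at most $2k$. Any cyclic concatenation of blocks $1\,2\cdots r$ and $1\,2\cdots r\,0$ of total length $n$ colors it properly. Let $\sigma$ use fewer than $r$ long blocks. Obtain $\sigma'$ by choosing $\Omega(n)$ pairwise non-adjacent stretches of $r+1$ short blocks, and replacing each by $r$ long blocks. If $\sigma'$ has $N$ blocks, of which $z$ are long, then its classes satisfy
\[
e(A_0,A_1)=z,\qquad e(A_2,A_3)=2N-z,\qquad e(A_0,A_2)=2z,\qquad e(A_1,A_3)=2N.
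\]
So $e(A_0,A_2)+e(A_1,A_3)-e(A_0,A_1)-e(A_2,A_3)=2z=\Omega(n)$. Theorem \ref{thm:bandwidth}(b) applies with $\Delta=r(r+1)$ and any sufficiently small $\eps$.
\end{proof}

\end{document}
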